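\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\spr}{\operatorname{spr}}

\begin{document}

\title{\bf Instability at most eccentricities of elliptic relative equilibria without a dominant mass in the planar $n$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Moeckel's dominant mass problem for elliptic relative equilibria (ERE) generated by arbitrary planar central configurations. We bound the size of the set of spectrally stable eccentricities in terms of the masses alone, with no assumption on the shape, the Morse index or the nondegeneracy of the configuration. If the second largest mass is at most $n^{-\varepsilon}$ times the total mass and no body is ten times heavier than all the others together, then for large $n$ this set has measure at most $\exp(-n^{\varepsilon/30})$. In particular, along any sequence of equal-mass central configurations, Roberts' instability theorem extends to all eccentricities outside a set of Hausdorff dimension zero.
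\end{abstract}

\noindent{\bf AMS Subject Classification:} 70F10, 37J25, 34D08, 31A15

\medskip
\noindent{\bf Key Words:} linear stability, elliptic relative equilibrium, dominant mass, subharmonic function, planar $n$-body problem

\section{Introduction}

Consider $n\ge3$ bodies with masses $m_1\ge m_2\ge\dots\ge m_n>0$ and positions $q_1,\dots,q_n\in\R^2$, and put $M=\sum m_i$. Their motion is governed by
\begin{equation}\label{newton}
m_i\ddot q_i=\frac{\partial U}{\partial q_i},\qquad U=\sum_{i<j}\frac{m_im_j}{|q_i-q_j|}.
\end{equation}
A collision-free configuration $a=(a_1,\dots,a_n)$ is central if, for some $\lambda>0$,
\begin{equation}\label{cc}
\lambda a_i=\sum_{j\ne i}m_j\frac{a_i-a_j}{r_{ij}^3},\qquad r_{ij}=|a_i-a_j|,\quad 1\le i\le n.
\end{equation}
Identify $\R^2$ with $\mathbb C$, and let $z(t)$ be a Kepler ellipse of $\ddot z=-\lambda z/|z|^3$ with eccentricity $e\in[0,1)$. Then $q_i=z(t)a_i$ is a periodic solution of \eqref{newton}, called an elliptic relative equilibrium (ERE). For $e=0$ it is a rigid rotation.

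Meyer and Schmidt \cite{MS} split the linearization along an ERE into a translation part, a Kepler part and an essential part. The Floquet multipliers of the first two parts equal $1$. The ERE is \emph{spectrally stable} if all multipliers of the essential part have modulus one. This is necessary both for linear and for Lyapunov stability. We write
$$
\mathcal S(a)=\{e\in[0,1)\ :\ \text{the ERE of $a$ with eccentricity $e$ is spectrally stable}\}.
$$

The classical stable examples have one very heavy body. Maxwell's ring \cite{Max} consists of $k$ unit masses on a regular polygon around a central mass $m$. For $e=0$ and $k\ge7$ it is stable when $m$ exceeds a threshold of order $k^3$ \cite{Moe,Rob2}. For each $e\in[0,1)$ it is stable when $m$ is large, by Hu, Long and Ou \cite{HLO} for $k\ge8$ and by Ou and Sun \cite{OS} for $k=7$.

Moeckel asked whether a linearly stable relative equilibrium must always have a dominant mass, say
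\begin{equation}\label{dom}
m_1\ge10\,(M-m_1),
\end{equation}
see \cite[Problem 15]{ACS}. A positive answer would make every equal-mass relative equilibrium unstable. For $e=0$, Roberts \cite{Rob1} proved this consequence for $n\ge24306$, and Hu and Wu \cite{HW1} recently answered Moeckel's question for $n=4$.

For $e>0$, the instability theorems known to us need information on the configuration. They cover special shapes, such as the regular polygon \cite{OW} and classes of concave quadrilaterals \cite{HW1}, and nondegenerate configurations of odd Morse index \cite{HW2}. There are also criteria for a given configuration as $e\to1$ \cite{HW3}. For large $n$ the central configurations are not classified and little is known about their Hessians. Moreover, Roberts' argument uses a coefficient of the characteristic polynomial of an autonomous system, and so it does not apply when $e>0$.

In this paper we estimate $\mathcal S(a)$ for all central configurations. The masses enter through the dimensionless number
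\begin{equation}\label{Xi}
\Xi=\frac{(M-m_1)^3}{M\,m_2^2}.
\end{equation}
For $n$ equal masses $\Xi=(n-1)^3/n$. For Maxwell's ring $\Xi=k^3/(m+k)$, so the circular stability threshold lies at $\Xi$ of order one. For $0<s\le1$ and $E\subset\R$, let
$$
\mathcal H^s_\infty(E)=\inf\Big\{\sum_j|I_j|^s\ :\ E\subset\bigcup_jI_j,\ I_j\text{ intervals}\Big\}
$$
be the Hausdorff content. For $s=1$ it is the Lebesgue outer measure $|E|$. The letters $c,C$ denote positive absolute constants.

\begin{thm}\label{th1}
For every $n\ge3$, all positive masses, every planar central configuration $a$ and every $s\in(0,1]$,
\begin{equation}\label{main}
\mathcal H^s_\infty(\mathcal S(a))\le C\exp\Big[-cs\Big(\frac{\Xi}{\log^{14}n}\Big)^{1/56}\Big].
\end{equation}
For $\mathcal S(a)\cap[0,e_1]$ with $e_1<1$, the exponent $1/56$ may be replaced by $1/8$, with $c$ depending on $e_1$.
\end{thm}

Thus, if $a$ is stable on a set of eccentricities of measure at least $\delta>0$, then
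$$
(M-m_1)^3\le C_\delta\,M\,m_2^2\log^{14}n .
$$
For identical satellites this is Maxwell's cubic condition up to logarithms, now for an arbitrary configuration. For Moeckel's question we obtain the following.

\begin{thm}\label{th2}
Let $\varepsilon>0$, and consider masses with $m_2\le n^{-\varepsilon}M$.

i) If $n\ge n_0(\varepsilon)$ and \eqref{dom} fails, then every planar central configuration $a$ satisfies $|\mathcal S(a)|\le\exp(-n^{\varepsilon/30})$.

ii) For each large $n$, choose such masses and a central configuration $a^{(n)}$. Then there is a set $\mathcal N\subset[0,1)$ of Hausdorff dimension zero with the following property. If $e\notin\mathcal N$, then for all sufficiently large $n$, spectral stability of the ERE of $a^{(n)}$ with eccentricity $e$ implies \eqref{dom}.
\end{thm}

Equal masses satisfy the hypothesis with $\varepsilon=1$ and never satisfy \eqref{dom}. So for any sequence of equal-mass central configurations and any $e\notin\mathcal N$, all but finitely many of the corresponding EREs are unstable.

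\begin{rem}
These results fall short of a full answer to Moeckel's question. The exceptional eccentricities depend on the configuration, and we do not know whether they really occur. In particular, we do not prove instability at a prescribed $e>0$. Nor do we treat small $n$, or two bodies which both carry a fixed fraction of the total mass. On the other hand, some lower bound on $\Xi$ is necessary. By \cite[Theorem 1.1]{HLO} and Fatou's lemma, $|\mathcal S(a)|\to1$ for Maxwell's ring with fixed $k\ge8$ as $m\to\infty$.
\end{rem}

Both theorems come from an estimate of the largest Floquet multiplier. Let $\rho(e)$ be the spectral radius of the monodromy matrix, let $\Lambda^2$ be the largest eigenvalue of the regularized Hessian $R$ defined in \eqref{R}, and set
$$
T(e)=\int_0^{2\pi}\frac{d\theta}{\sqrt{1+e\cos\theta}}\ \ge\ 2\pi,\qquad B_n=4\pi\lceil\log_24n\rceil+60 .
$$

\begin{thm}\label{th3}
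For every planar central configuration and every $e\in[0,1)$,
\begin{equation}\label{upper}
\log\rho(e)\le\Lambda T(e)+60+8\operatorname{artanh}e .
\end{equation}
Conversely, for $t>0$ let $E_t=\{e\in[0,1):\log\rho(e)\le\Lambda T(e)-t\}$. Then for $s\in(0,1]$ and $b_1\ge0$,
\begin{align}
\mathcal H^s_\infty\big(E_t\cap[0,\tanh b_1]\big)&\le C\exp\Big[-\frac{2st}{B_n(1+b_1)^6}\Big],\label{local}\\
\mathcal H^s_\infty(E_t)&\le C\exp\big[-2s(t/B_n)^{1/7}\big].\label{global}
\end{align}
\end{thm}

The idea of the proof is to let the eccentricity be complex. The function $\log\rho$ is then subharmonic. An energy estimate along a suitable path in complex time bounds it above by a harmonic function, and at $e=0$ the two functions differ by at most $B_n$. Potential theory then forces them to be close at most real eccentricities. No gap in the spectrum of $R$ is needed. Bounding Lyapunov exponents from below by subharmonicity goes back to Herman \cite{Her} and to Sorets and Spencer \cite{SS}, and the estimate at $e=0$ rests on an inequality of Kahan \cite{Kah}. Complex time is also used for EREs in \cite{HW2}, there to factor the monodromy.

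Section 2 recalls the linearized equation and bounds $\Lambda$ from below in terms of $\Xi$. Section 3 estimates the monodromy matrix at $e=0$ and at complex eccentricities. The three theorems are proved in Section 4.

\section{The Reduction of Elliptic Relative Equilibria}

\subsection{The linearized equation}

Let $\mathcal M=\mathrm{diag}(m_1,m_1,\dots,m_n,m_n)$. Let $\J$ be the $2n\times2n$ matrix which rotates each of the $n$ planar components by $\pi/2$, so that $\J^T=-\J$ and $\J^2=-I$. Define
\begin{equation}\label{R}
R=I+\lambda^{-1}\mathcal M^{-1/2}U''(a)\mathcal M^{-1/2}.
\end{equation}
Neither $R$ nor $\Xi$ changes when the masses or the lengths are rescaled, so from now on
$$M=1,\qquad\lambda=1.$$
Write a variation of the ERE as $|z|\exp(\theta\J)\mathcal M^{-1/2}y$, where $\theta$ is the true anomaly. With $\theta$ as the independent variable, the linearized equation is (see \cite{MS})
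\begin{equation}\label{lin}
y''+2\J y'=\frac{1}{1+e\cos\theta}\,Ry,\qquad y\in\mathbb C^{2n}.
\end{equation}
Let $\gamma_e(\theta)$ be the fundamental solution of the first order system for $(y,y')$. Then $\rho(e)=\spr\gamma_e(2\pi)$, where $\spr$ denotes the spectral radius. We have kept the translation and Kepler parts in \eqref{lin}. Since their multipliers are $1$,
\begin{equation}\label{stab}
e\in\mathcal S(a)\quad\Longrightarrow\quad\rho(e)=1 .
\end{equation}

\begin{lem}\label{lemR}
The largest eigenvalue $\Lambda^2$ of $R$ is at least $1$. Moreover $-\Lambda^2I\le R\le\Lambda^2I$, and
\begin{equation}\label{tidal}
\sum_{j\ne i}\frac{m_j}{r_{ij}^3}\le2\Lambda^2,\qquad 1\le i\le n.
\end{equation}
\end{lem}

\begin{proof}
For $u\in(\R^2)^n$ put $\|u\|_m^2=\sum m_i|u_i|^2$ and $\nu_{ij}=(a_i-a_j)/r_{ij}$. The Hessian of $U$ is the quadratic form
$$
D(u)=\sum_{i<j}\frac{m_im_j}{r_{ij}^3}\big(3\langle\nu_{ij},u_i-u_j\rangle^2-|u_i-u_j|^2\big),
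$$
and $D(u)\le(\Lambda^2-1)\|u\|_m^2$ by the definition of $\Lambda$. We have
\begin{equation}\label{DJ}
D(u)+D(\J u)=\sum_{i<j}\frac{m_im_j}{r_{ij}^3}|u_i-u_j|^2\ge0 .
\end{equation}
Hence $\Lambda^2\ge1$ and $D(u)\ge-D(\J u)\ge-(\Lambda^2-1)\|u\|_m^2$. This gives $R\ge(2-\Lambda^2)I$. To get \eqref{tidal}, apply \eqref{DJ} to a vector whose only nonzero component is $u_i$.
\end{proof}

\subsection{The masses and the size of the Hessian}

\begin{prop}\label{propmass}
Every planar central configuration satisfies $\Xi\le C\Lambda^8\log^6n$.
\end{prop}

\begin{proof}
Put
$$
\ell=2\Lambda^2,\qquad\kappa=m_2^{1/3}\ell^{2/3},\qquad\delta_j=\tfrac12(m_j/\ell)^{1/3}.
$$
By \eqref{tidal}, $r_{ij}\ge2\max\{\delta_i,\delta_j\}$. So the open discs $\Delta_j$ with centers $a_j$ and radii $\delta_j$ are disjoint. For $j\ge2$ we have
\begin{equation}\label{disc}
m_j\le4\kappa\delta_j^2,\qquad\delta_j\le\frac{\kappa}{2\ell}\le\kappa .
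\end{equation}

\textbf{1)} We first bound the attraction exerted by the bodies $2,\dots,n$. Fix $i$, and let $N(r)$ be the total mass of the bodies $j\notin\{1,i\}$ with $r_{ij}\le r$. Their discs lie within distance $3r/2$ of $a_i$. Comparing areas and using \eqref{disc}, we get
$$N(r)\le\min\{9\kappa r^2,\ nm_2\}.$$
Let $r_0=\kappa/\ell$, so that $m_2/r_0^2=\kappa$. We use \eqref{tidal} for the bodies with $r_{ij}\le r_0$, and the bound on $N$ for the others, splitting the integral at $\sqrt n\,r_0$. This gives
$$
\sum_{j\notin\{1,i\}}\frac{m_j}{r_{ij}^2}\le r_0\ell+\int_{r_0}^\infty\frac{2N(r)}{r^3}\,dr
\le\kappa+9\kappa\log n+\kappa\le F:=11\kappa\log n .
$$

\textbf{2)} Next we confine these bodies to an annulus. By \eqref{cc} and step 1,
$$
|a_1|\le F,\qquad\Big|a_i-m_1\frac{a_i-a_1}{r_{1i}^3}\Big|\le F\quad(i\ge2).
$$
Hence $|r_{1i}-m_1r_{1i}^{-2}|\le2F$. The function $r-m_1r^{-2}$ has derivative larger than $1$ and vanishes at $m_1^{1/3}$, so $|r_{1i}-m_1^{1/3}|\le2F$. Therefore $\Delta_2,\dots,\Delta_n$ lie in the set
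$$
\big\{x:\ \big|\,|x-a_1|-m_1^{1/3}\big|\le w\big\},\qquad w=23\kappa\log n .
$$
If $w\le1$, this set has area at most $4\pi w$, because $m_1\le1$. Then \eqref{disc} gives $1-m_1\le16\kappa w\le w^2$. If $w>1$, the bound $1-m_1\le w^2$ is trivial. Cubing it, we find
$$
(1-m_1)^3\le23^6\,m_2^2\,\ell^4\log^6n ,
$$
which is the assertion.
\end{proof}

\section{The Properties of the Monodromy Matrix}

\subsection{The circular case}

The following lemma is a form of Kahan's inequality \cite{Kah}. We include the short proof.

\begin{lem}\label{kahan}
Let $Z$ be a complex $N\times N$ matrix, $H=(Z+Z^*)/2$ and $S=(Z-Z^*)/2$. Then $Z$ has an eigenvalue with real part at least $\lambda_{\max}(H)-\lceil\log_2N\rceil\,\|S\|$.
\end{lem}

\begin{proof}
After a unitary conjugation, $Z$ is upper triangular. The diagonal entries of $H$ are then the real parts of the eigenvalues of $Z$, and $H_{jk}=\mathrm{sgn}(k-j)S_{jk}$ for $j\ne k$.

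Label the indices by $0,\dots,N-1$, written with $p=\lceil\log_2N\rceil$ binary digits. For $1\le q\le p$, let $S_q$ be the block diagonal part of $S$ formed by the entries whose two labels agree in the first $q-1$ digits. Let $G_q$ be the diagonal matrix with entry $1$ where the $q$-th digit is $0$, and $-1$ where it is $1$. The matrix $\frac12(G_qS_q-S_qG_q)$ has norm at most $\|S\|$. Its $(j,k)$ entry is $\mathrm{sgn}(k-j)S_{jk}$ if $j$ and $k$ first differ at the $q$-th digit, and is zero otherwise. The off-diagonal part of $H$ is the sum of these $p$ matrices, so its norm is at most $p\|S\|$. The lemma follows.
\end{proof}

\begin{prop}\label{circ}
With $p=\lceil\log_24n\rceil$, we have $\log\rho(0)\ge2\pi(\Lambda-2p)$.
\end{prop}

\begin{proof}
Since $\det\gamma_0(2\pi)=1$, we have $\rho(0)\ge1$, so we may assume that $\Lambda>2p$. In the variables $(\Lambda y,y')$, equation \eqref{lin} with $e=0$ has the coefficient matrix
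$$
A=\begin{pmatrix}0&\Lambda I\\ \Lambda^{-1}R&-2\J\end{pmatrix},\qquad\text{with}\qquad
A^2=\begin{pmatrix}R&-2\Lambda\J\\-2\Lambda^{-1}\J R&R-4I\end{pmatrix}.
$$
The Hermitian part of $A^2$ has $R$ as a diagonal block, so its largest eigenvalue is at least $\Lambda^2$. The skew part has zero diagonal blocks and upper right block $-(\Lambda I+\Lambda^{-1}R)\J$. By Lemma \ref{lemR}, its norm is at most $2\Lambda$. Lemma \ref{kahan} applied to $A^2$ gives an eigenvalue $\zeta$ of $A$ with
$$
(\Re\zeta)^2\ge\Re(\zeta^2)\ge\Lambda^2-2p\Lambda\ge(\Lambda-2p)^2 .
$$
The characteristic polynomial $\det(\zeta^2I+2\zeta\J-R)$ is even in $\zeta$, as one sees by transposition. So we may take $\Re\zeta\ge\Lambda-2p$.
\end{proof}

\subsection{Complex eccentricities}

Put $e=\tanh b$. For $0<\theta<\pi$ write $\theta=2\arctan(\exp x)$ with $x\in\R$. Then $\cos\theta=-\tanh x$ and $d\theta=dx/\cosh x$, and for $Y=(y,y')$ equation \eqref{lin} becomes
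\begin{equation}\label{sysx}
\frac{dY}{dx}=P(x,b)Y,\qquad
P=\frac1{\cosh x}\begin{pmatrix}0&I\\ fR&-2\J\end{pmatrix},\qquad
f=\frac{\cosh b\cosh x}{\cosh(b-x)} .
\end{equation}
For $\pi<\theta<2\pi$ write $\theta=2\pi-2\arctan(\exp x)$. Now $x$ runs from $+\infty$ back to $-\infty$, and the equation is $dY/dx=-P(x,b)Y$.

We continue this description to complex $b$ in the two convex domains
$$
\Omega_1=\{|\Im b|<\pi/4\},\qquad\Omega_2=\{b\ne0:\ |\arg b|<\pi/8\}.
$$
For $b\in\Omega_1$ let $\Gamma_b$ be the real axis. For $b\in\Omega_2$ let $\Gamma_b$ be the broken line
\begin{equation}\label{path}
x=\tau\ \ (\tau\le0),\qquad x=\tau b\ \ (0\le\tau\le1),\qquad x=b+\tau\ \ (\tau\ge0).
\end{equation}
In both cases $\Re x$ increases from $-\infty$ to $+\infty$ along $\Gamma_b$, and $|dx|\le2\,d(\Re x)$. Define
\begin{equation}\label{omega}
\omega^2=\frac{f}{\cosh^2x}=\frac{\cosh b}{\cosh x\cosh(b-x)}=1+\tanh x\tanh(b-x).
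\end{equation}

\begin{lem}\label{lempath}
Let $b$ belong to $\Omega_1$ or $\Omega_2$, and let $x$ lie on the corresponding path $\Gamma_b$.

i) For $z=x$ and for $z=b-x$ we have $|\cosh z|\ge2^{-1/2}\cosh(\Re z)$.

ii) We have $\Re(\omega^2)>0$. If $\omega$ denotes the principal square root, then $|\arg(\omega\,dx)|\le\pi/4$ along $\Gamma_b$.
\end{lem}

\begin{proof}
i) Both points lie in $\Omega_1\cup\Omega_2$. For $z=u+\ii v$ we have $|\cosh z|^2=\cosh^2u-\sin^2v$. If $|v|\le\pi/4$, then $\sin^2v\le1/2$. Otherwise $z\in\Omega_2$, so $u>1$ and $\cosh^2u>2$. In both cases the claim follows.

ii) We use the further expression
\begin{equation}\label{omega2}
\omega^2=\frac1{\cosh^2x\,(1-e\tanh x)} .
\end{equation}
If $b\in\Omega_1$, then $|e|<1$ and $x$ is real. Hence $\Re(\omega^2)>0$ and $|\arg\omega|<\pi/4$.

Let $b\in\Omega_2$. For $z=u+\ii v\in\Omega_2$,
$$
\tanh z=\frac{\sinh2u+\ii\sin2v}{\cosh2u+\cos2v},\qquad\frac{|\sin2v|}{\sinh2u}\le\frac{|v|}{u},
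$$
so $\tanh z\in\Omega_2$. In particular $e\in\Omega_2$. On the first piece of \eqref{path}, $\tanh x\le0$, and \eqref{omega2} gives $|\arg\omega^2|\le\pi/8$. The same holds on the third piece, since \eqref{omega} is invariant under $x\mapsto b-x$. On these two pieces $dx$ is positive. On the middle piece, the last expression in \eqref{omega} gives $|\arg\omega^2|\le\pi/4$. Thus $|\arg\omega|\le\pi/8$ there, while $|\arg dx|\le\pi/8$.
\end{proof}

Let $\Phi_+(b)$ be the transport matrix of $dY=PY\,dx$ along $\Gamma_b$. Let $\Phi_-(b)$ be that of $dY=-PY\,dx$ along $\Gamma_b$ traversed backwards. Set
$$
\mathcal G(b)=\Phi_-(b)\Phi_+(b),\qquad\mathcal T(b)=2\int_{\Gamma_b}\omega\,dx .
$$
Parametrize $\Gamma_b$ by $x$ when $b\in\Omega_1$, and by \eqref{path} when $b\in\Omega_2$. For each value of the parameter, $P\,dx$ and $\omega\,dx$ are holomorphic in $b$. By Lemma \ref{lempath} i) they decay exponentially at both ends, locally uniformly in $b$. Hence $\mathcal G$ and $\mathcal T$ are holomorphic on $\Omega_1$ and on $\Omega_2$.

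For real $b>0$ both paths are the real axis. By the identity theorem, the two definitions agree on the connected set $\Omega_1\cap\Omega_2$. So $\mathcal G$ and $\mathcal T$ are holomorphic on $\Omega_1\cup\Omega_2$, and
\begin{equation}\label{real}
\mathcal G(b)=\gamma_{\tanh b}(2\pi),\qquad\mathcal T(b)=T(\tanh b)\qquad\text{for }b\ge0 .
\end{equation}
Since $P$ has trace zero, $\det\mathcal G=1$.

\subsection{A harmonic majorant}

\begin{prop}\label{major}
For $b\in\Omega_1\cup\Omega_2$,
$$
\log\spr\mathcal G(b)\le\Lambda\Re\mathcal T(b)+44+8|\Re b| .
$$
\end{prop}

\begin{proof}
Put $\varphi=\omega\cosh x$, so that $\varphi^2=f$, and use the variables $\xi=\Lambda\varphi y$ and $\eta=y'$. With $K=\Lambda^{-2}R$, the system \eqref{sysx} takes the form
\begin{equation}\label{xieta}
d\xi=\Lambda\eta\,\omega\,dx+\xi\,d\log\varphi,\qquad
d\eta=\Lambda K\xi\,\omega\,dx-2\J\eta\,\frac{dx}{\cosh x}.
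\end{equation}

Let $\tau$ be a parameter along $\Gamma_b$, and put $w=\omega\,dx/d\tau$. By Lemma \ref{lempath} ii), $|\Im w|\le\Re w$. By Lemma \ref{lemR}, $K$ is symmetric with eigenvalues $k\in[-1,1]$, and for each of them
$$
|\bar w+kw|\le(1+k)\Re w+(1-k)|\Im w|\le2\Re w .
$$
The terms of \eqref{xieta} which contain $\Lambda$ therefore contribute
$$
\Lambda\Re\langle\eta,(\bar wI+wK)\xi\rangle\le2\Lambda(\Re w)|\xi||\eta|\le\Lambda(\Re w)(|\xi|^2+|\eta|^2)
$$
to the derivative of $\frac12(|\xi|^2+|\eta|^2)$. Consequently every nonzero solution satisfies
\begin{equation}\label{energy}
d\log|(\xi,\eta)|\le\Lambda\Re(\omega\,dx)+|d\log\varphi|+\frac{2|dx|}{|\cosh x|}.
\end{equation}

We integrate the last two terms. From \eqref{sysx},
$$
d\log\varphi=\frac12\big(\tanh x+\tanh(b-x)\big)dx=\frac{\sinh b\;dx}{2\cosh x\cosh(b-x)} .
$$
Let $\beta=\Re b$ and $u=\Re x$. We use $|\sinh b|\le\cosh\beta$, $|dx|\le2\,du$ and Lemma \ref{lempath} i) to obtain
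$$
\int_{\Gamma_b}|d\log\varphi|\le2\int_\R\frac{\cosh\beta\;du}{\cosh u\cosh(\beta-u)}=4\beta\coth\beta\le4(1+|\beta|),
$$
where $\beta\coth\beta=1$ at $\beta=0$, and
$$
\int_{\Gamma_b}\frac{2|dx|}{|\cosh x|}\le4\sqrt2\,\pi<18 .
$$
So the forward passage increases $\log|(\xi,\eta)|$ by at most $\frac12\Lambda\Re\mathcal T(b)+22+4|\beta|$.

On the backward passage the sign of $P$ and the orientation of the path are both reversed. The two changes cancel in the terms containing $\Lambda$, and the other two terms were estimated in absolute value. Hence the same bound holds.

Finally, $\varphi$ has nonzero limits at both ends of $\Gamma_b$, because $d\log\varphi$ is integrable. The two passages begin and finish at the same end. Their total transport matrix in the variables $(\xi,\eta)$ is thus conjugate to $\mathcal G(b)$, and its norm bounds $\spr\mathcal G(b)$.
\end{proof}

\section{The Instability of Elliptic Relative Equilibria}

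\subsection{A positive superharmonic function}

Consider the sector
$$\Omega=\{b\ne-1:\ |\arg(1+b)|<\pi/12\},$$
which contains $[0,\infty)$. It lies in $\Omega_1\cup\Omega_2$. Indeed, if $b\in\Omega$ and $|\Im b|\ge\pi/4$, then $\Re b>1.93$, and
$$
\frac{|\Im b|}{\Re b}<\Big(1+\frac1{1.93}\Big)\tan\frac\pi{12}<0.41<\tan\frac\pi8 .
$$
On $\Omega$ define
\begin{equation}\label{v}
v(b)=\Lambda\Re\mathcal T(b)+60+8\Re b-\log\spr\mathcal G(b).
\end{equation}

\begin{lem}\label{lemv}
The function $v$ is continuous, nonnegative and superharmonic on $\Omega$, and $v(0)\le B_n$.
\end{lem}

\begin{proof}
The function $\log\spr\mathcal G$ is continuous, since $\spr\mathcal G\ge1$. It is subharmonic, being the decreasing limit of the subharmonic functions $2^{-k}\log\|\mathcal G^{2^k}\|$; this is Vesentini's theorem, see \cite{Ran}. The other terms in \eqref{v} are harmonic. On $\Omega$ we have $\Re b>-1$, hence $|\Re b|\le\Re b+2$, and Proposition \ref{major} gives $v\ge0$. The bound on $v(0)$ follows from $\mathcal T(0)=2\pi$ and Proposition \ref{circ}.
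\end{proof}

\subsection{Estimate of the exceptional set}

We use Frostman's lemma in the following form \cite[Theorem 8.8]{Mat}. There is an absolute constant $C_0$ such that, for $0<s\le1$, every compact $E\subset\R$ with $h=\mathcal H^s_\infty(E)>0$ carries a probability measure $\mu$ with
\begin{equation}\label{frost}
\mu([x-r,x+r])\le C_0\,r^s/h\qquad\text{for all }x\in\R,\ r>0 .
\end{equation}
The next lemma is a standard estimate of Cartan type.

\begin{lem}\label{cartan}
Let $V$ be continuous, nonnegative and superharmonic on the strip $\Sigma=\{|\Im\sigma|<\pi/2\}$, with $V(0)\le B$, where $B>0$. Let $E\subset[0,L]$ be compact, and suppose that $V\ge t>0$ on $E$. Put $X=2t\exp(-L)/B$. Then for $0<s\le1$,
$$
\min\{1,\mathcal H^s_\infty(E)\}\le C\exp(-sX).
$$
\end{lem}

\begin{proof}
If $X<1+1/s$, then $sX<2$ and the claim is trivial. So assume that $X\ge1+1/s$ and $h=\mathcal H^s_\infty(E)>0$. Take $\mu$ as in \eqref{frost}, and put $r_0=(h/C_0)^{1/s}$.

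The Green function of $\Sigma$ with a real pole $\sigma'$ is
$$
g(\sigma,\sigma')=\log\Big|\coth\frac{\sigma-\sigma'}2\Big|\le\log\coth\frac{|\Re\sigma-\sigma'|}2\le\log\Big(1+\frac2{|\Re\sigma-\sigma'|}\Big).
$$
Hence the potential $W(\sigma)=\int g(\sigma,\sigma')\,d\mu(\sigma')$ satisfies, everywhere on $\Sigma$,
$$
W\le\int_0^\infty\min\{(r/r_0)^s,1\}\frac{2\,dr}{r(r+2)}\le W_0:=\frac1s+\log\Big(1+\frac2{r_0}\Big).
$$
It is harmonic off $E$, and it tends to $0$ at the boundary of $\Sigma$ and at infinity. The function $V-tW/W_0$ is therefore nonnegative on $E$, superharmonic on $\Sigma\setminus E$, and has nonnegative lower limit at every boundary point of $\Sigma\setminus E$, including infinity. By the minimum principle it is nonnegative on $\Sigma$.

Since $g(0,\sigma')\ge2\exp(-\sigma')\ge2\exp(-L)$ on $E$, evaluation at $0$ gives $B\ge2t\exp(-L)/W_0$, that is, $W_0\ge X$. Thus $\log(1+2/r_0)\ge X-1/s\ge1$, which implies $r_0\le4\exp(1/s-X)$. We conclude that $h=C_0r_0^s\le4C_0\exp(1-sX)$.
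\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{th3}]
Inequality \eqref{upper} is the statement $v\ge0$ at real $b\ge0$, by \eqref{real}.

The map $\sigma=6\log(1+b)$ sends $\Omega$ conformally onto $\Sigma$. It fixes $0$ and takes $[0,b_1]$ to $[0,L]$, where $\exp L=(1+b_1)^6$. Let $V(\sigma)=v(b)$. The set $E_t\cap[0,\tanh b_1]$ is compact; let $E\subset[0,L]$ be the corresponding set of $\sigma$. By \eqref{real} and \eqref{v}, $V\ge t$ on $E$. For $b\ge0$ we have
$$
0<\frac{de}{d\sigma}=\frac{1+b}{6\cosh^2b}\le1 .
$$
Hence $\mathcal H^s_\infty(E_t\cap[0,\tanh b_1])\le\min\{1,\mathcal H^s_\infty(E)\}$. Now \eqref{local} follows from Lemmas \ref{lemv} and \ref{cartan}.

Inequality \eqref{global} is trivial for $t<B_n$. For $t\ge B_n$, put $\chi=(t/B_n)^{1/7}$ and $b_1=\chi-1$. The right side of \eqref{local} is then $C\exp(-2s\chi)$. The remaining interval $(\tanh b_1,1)$ has length at most $2\exp(2-2\chi)$, so its content is also at most $C\exp(-2s\chi)$. Adding the two bounds gives \eqref{global}.
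\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Jensen's inequality gives $T(e)\ge2\pi$. Therefore, by \eqref{stab}, $\mathcal S(a)\subset E_t$ for $t=\pi\Lambda$. Since $B_n\le C\log n$, Proposition \ref{propmass} yields
$$
\frac t{B_n}\ge\frac{c\Lambda}{\log n}\ge c\Big(\frac{\Xi}{\log^{14}n}\Big)^{1/8}.
$$
Substituting this in \eqref{global} gives \eqref{main}. Substituting it in \eqref{local} with $\tanh b_1=e_1$ gives the second assertion.
\end{proof}

\begin{rem}
The proof also shows that the instability is strong. For $e\notin E_{\pi\Lambda}$ there is a Floquet multiplier of modulus larger than $\exp(\pi\Lambda)$, and $\Lambda\ge c\,\Xi^{1/8}\log^{-3/4}n$. For equal masses this lower bound on $\Lambda$ is of order $n^{1/4}\log^{-3/4}n$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{th2}]
If \eqref{dom} fails, then $M-m_1>M/11$. Together with $m_2\le n^{-\varepsilon}M$, this gives $\Xi\ge11^{-3}n^{2\varepsilon}$. By Theorem \ref{th1}, for $n\ge n_0(\varepsilon)$ and all $s\in(0,1]$,
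\begin{equation}\label{last}
\mathcal H^s_\infty(\mathcal S(a))\le C\exp\big(-cs\,n^{\varepsilon/28}\log^{-1/4}n\big)\le C\exp\big(-s\,n^{\varepsilon/29}\big).
\end{equation}
Taking $s=1$ and enlarging $n_0(\varepsilon)$, we obtain i).

For ii), let $\mathcal I$ be the set of $n$ for which the masses of $a^{(n)}$ violate \eqref{dom}. Let $\mathcal N$ be the set of $e$ which belong to $\mathcal S(a^{(n)})$ for infinitely many $n\in\mathcal I$. By \eqref{last} and the subadditivity of the content,
$$
\mathcal H^s_\infty(\mathcal N)\le C\sum_{n\ge N}\exp\big(-s\,n^{\varepsilon/29}\big)
$$
for every $N\ge n_0(\varepsilon)$. Letting $N\to\infty$, we get $\mathcal H^s_\infty(\mathcal N)=0$ for every $s\in(0,1]$. So $\mathcal N$ has Hausdorff dimension zero. If $e\notin\mathcal N$, only finitely many $a^{(n)}$ with $n\in\mathcal I$ are spectrally stable at $e$, which proves ii).
\end{proof}

\end{document}
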